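\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}[1]{\mathrm{#1}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\title{The classification of almost simple 6-transposition groups
and the groups generated by Ising vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

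\begin{abstract}
We classify the finite almost simple groups generated by a conjugacy class of
6-transpositions. Outside four explicit families, every example is involved in
the Monster. As a consequence, we determine the composition factors of finite
6-transposition groups. The results apply to the Miyamoto groups of all vertex
operator algebras of OZ-type, whether or not they are unitary and whether or not
their Ising vectors are of $\sigma$-type.
\end{abstract}

\section{Introduction}

Let $V=\bigoplus_{n\geq0}V_n$ be a vertex operator algebra (VOA) of OZ-type, so
that $\dim V_0=1$ and $V_1=0$. An \emph{Ising vector} is a Virasoro vector
$e\in V_2$ which generates $L(1/2,0)$. Miyamoto \cite{Mi} attached to it an
automorphism $\tau_e$ of $V$, equal to $-1$ on the isotypical component of
$L(1/2,1/16)$ and to $1$ on the other two components. When $\tau_e=1$, the vector
$e$ is of $\sigma$-type and has a second involution $\sigma_e$.

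Jiang, Lam and Yamauchi \cite{JLY} classified the VOAs of OZ-type generated by
Ising vectors of $\sigma$-type. Their proof starts from a list of groups: the
$\sigma_e$ are 3-transpositions, and the relevant groups were determined by Fischer
\cite{F} and Hall \cite{Ha}. For general Ising vectors, Sakuma \cite{Sa} showed in
the unitary case that the $\tau_e$ are \emph{6-transpositions}, that is, the
product of any two of them has order at most $6$. The class 2A of the Monster $\M$
is the principal example. The property is the starting point of the theory of
Majorana algebras and axial algebras of Monster type (cf.~\cite{GS}).

Fischer's theorem was extended to odd transpositions by Aschbacher \cite{A} and to
root involutions by Timmesfeld \cite{T}. Neither condition allows products of order
$6$, and we know of no earlier classification of 6-transpositions. In this article
we obtain it for almost simple groups. Conjugacy classes of sporadic groups are
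named as in \cite{At}, and the involutions $a_k$, $b_k$, $c_k$ of \cite{AS} are
recalled in Section \ref{sec:4}.

\begin{mthm}\label{thm:1}
Let $S$ be a non-abelian finite simple group and $t\in\aut\,S$ an involution. Then
$t^S$ is a set of 6-transpositions if and only if $(S,t)$ is isomorphic to a pair
in Table 1 or in one of the following families.
\begin{enumerate}
\item[\textup{(A)}] $S=\fa_n$ and $t$ has cycle type $2$ or $2^2$.
\item[\textup{(B)}] $S$ is of Lie type over $\F_q$ with $q\in\{2,4\}$, and $t$ is a
long root element, a short root element of $\g{Sp}_{2n}(q)$ or $\g F_4(q)$, or a
transvection of $\g O^\pm_{2n}(q)$. The Tits group with its class \textup{2A} and
$\Omega_4^-(4)\cong\g L_2(16)$ with its transvections are included.
\item[\textup{(C)}] $t$ is a reflection and $S$ is one of
\[
\g L_n(3),~\g U_n(3),~\g U_n(5)~(n\geq3),\qquad
\g P\Omega^\epsilon_n(q)~(n\geq5),~\Omega_4^-(q)\quad(q=3,5,9);
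\]
or $S=\g{PSp}_{2n}(3)$ and $t$ is $-1$ on a non-degenerate plane and $1$ on its
orthogonal complement; or $S=\g F_4(3)$ and $C_S(t)\cong\g{Spin}_9(3)$.
\item[\textup{(D)}] $S=\g U_n(2)$ $(n\geq4)$, $\g{Sp}_{2n}(2)$ $(n\geq3)$ or
$\Omega^\pm_{2n}(2)$ $(n\geq4)$ and $t$ is a product of two commuting
transvections; or $S=\g P\Omega_n^\epsilon(3)$ $(n\geq5)$ and $t$ is the product of
the reflections in two orthogonal vectors of the same norm.
\end{enumerate}
Each of the 40 pairs in Table 1 is involved in $(\M,\mathrm{2A})$.

The finite almost simple groups generated by a conjugacy class of 6-transpositions
are the groups $S\la t\ra$ above together with
\begin{equation}\label{eq:ext}
\begin{gathered}
\g{P\Gamma L}_3(4),\quad \g U_6(2){:}\fs_3,\quad {}^2\g E_6(2){:}\fs_3,\\
\g P\Omega_8^+(q){:}\fs_3~(q=2,3,4,5,9),\quad \g P\Omega_8^+(q).\fs_4~(q=3,5).
\end{gathered}
\end{equation}
\end{mthm}

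\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c}
\begin{array}{|c|c||c|c|}
\hline
S&t&S&t\\ \hline
\fa_6&\text{in }\g{PGL}_2(9)\setminus S&\g M_{11},~\g M_{23},~\g M_{24}&\g{2A}\\
\fa_{10},~\fa_{12}&2^5,~2^6\text{ respectively}&\g J_2,~\g{McL},~\g{Suz}&\g{2A}\\
\g L_2(11)&\text{inner}&\g{Co}_1,~\g{Co}_3&\g{2A}\\
\g L_3(4),~\g{Sp}_4(4)&\text{field}&\g{He},~\g{HN},~\M&\g{2A}\\
\g{Sp}_8(2),~\Omega_{10}^-(2)&a_4&\g M_{12},~\g M_{22},~\g{Co}_2&\g{2A},~\g{2B}\\
\g F_4(2)&c_2\text{ in a Levi }\g{Sp}_6(2)&\g{Fi}_{23},~\B&\g{2A},~\g{2B}\\
{}^2\g E_6(2)&2A_1&\g{HS}&\g{2A},~\g{2C}\\
\g U_6(2)&\text{graph, }C_S(t)=\g{Sp}_6(2)&\g{Fi}_{24}'&\g{2A},~\g{2C}\\
{}^2\g E_6(2)&\text{graph, }C_S(t)=\g F_4(2)&\g{Fi}_{22}&\g{2A},~\g{2B},~\g{2D}\\
\hline
\end{array}\\
\mbox{Table 1: The exceptional classes of 6-transpositions}
\end{array}
\]

\begin{mthm}\label{thm:2}
A finite simple group is a composition factor of a finite 6-transposition group if
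and only if it has order $2$, $3$ or $5$ or is one of the groups $S$ in Theorem
\ref{thm:1}.

For any set $E$ of Ising vectors in a VOA of OZ-type, the group
$G_E=\la\tau_e\mid e\in E\ra$ is finite and its composition factors belong to this
list. The sporadic groups which are composition factors of some $G_E$ are exactly
those involved in the Monster other than the Thompson group.
\end{mthm}

The proofs use the classification of finite simple groups. For the sporadic groups
they use the classes, subgroups and class fusions in \cite{At,N}. Most of the
examples are well known, and products of involutions in sporadic groups have been
tabulated in the study of commuting involution graphs \cite{BBHR}. The main content
of Theorem \ref{thm:1} is that the list is complete. We do not classify the VOAs
generated by Ising vectors, nor decide which members of (A)--(D) come from a VOA.

The proof of Theorem \ref{thm:1} has three steps.

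\textbf{Step 1:} We verify the listed classes, using two identities for involutions
and the subgroups of the Monster.

\textbf{Step 2:} In odd characteristic, $t$ inverts a finite torus for each element
of its restricted Weyl group. The orders of these tori force the associated
symmetric space to have rank one, or rank two with $q=3$. A similar argument treats
field automorphisms in every characteristic.

\textbf{Step 3:} For each remaining class we find a small section in which a
product of order at least $7$ is visible.

The article is organized as follows. Section 2 contains the facts on Ising vectors
and Step 1. Section 3 carries out Step 2, and Section 4 deals with characteristic
two. In Section 5 we treat the alternating and sporadic groups and prove both
theorems.

\section{Ising vectors and 6-transposition groups}

\begin{df}
A \emph{6-transposition group} is a group $G$ with a generating set $D$ of
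involutions which is closed under conjugation and satisfies $|ab|\leq6$ for
$a,b\in D$.

If $t$ is an automorphism of a finite group $X$ with $t^2=1$, let $m(X,t)$ be the
largest order of an element $[t,x]=tt^x$, $x\in X$. A pair $(S,t)$ is
\emph{admissible} if $m(S,t)\leq6$. It is \emph{involved} in $(X,u)$ if it is
isomorphic to $(H/K,u)$ for some $u$-invariant subgroups $K\lhd H\leq X$.
\end{df}

The following observations are immediate and will be used without mention.

\begin{lem}\label{lem:basic}
\textup{(1)} If $(S,t)$ is involved in $(X,u)$, then $m(S,t)\leq m(X,u)$.\\
\textup{(2)} If $t$ inverts an element of $X$ of odd order $r$, then
$m(X,t)\geq r$.\\
\textup{(3)} If $X=Y\times Y^t$, then $|[t,y]|=|y|$ for all $y\in Y$.
\end{lem}

The next proposition is Sakuma's theorem without unitarity. The argument follows
\cite[Section 2]{DJJR}.

\begin{prop}\label{prop:voa}
Let $E$ be a set of Ising vectors in a VOA $V$ of OZ-type. Then $G_E$ is a finite
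6-transposition group.
\end{prop}

\pf
The number $1$ is not a weight of an irreducible $L(1/2,0)$-module. Hence the map
$x\mapsto x_{(1)}x-2x$ on $V_2$ has invertible differential $2e_{(1)}-2$ at every
Ising vector $e$. Thus the Ising vectors are isolated points of an algebraic set,
and there are finitely many. Since $\tau_{ge}=g\tau_eg^{-1}$, the kernel of the
action of $G_E$ on them is central. By Schur's theorem $G_E'$ is finite, and so is
$G_E$.

Two Ising vectors $e,f$ generate in $V_2$ a primitive axial algebra of Monster type
$(1/4,1/32)$. In characteristic zero, such an algebra is one of the nine
Norton--Sakuma algebras \cite{FMS}. In each of these, the orbits of $e$ and $f$
under $\la\tau_e,\tau_f\ra$ contain at most six vectors together. Every reflection
of this dihedral group is $\tau_x$ for one of these vectors $x$, so
$|\tau_e\tau_f|\leq6$.
\qed

\subsection{Examples of admissible pairs}

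\begin{lem}\label{lem:idem}
Let $q$ be a power of an odd prime $p$. Let $P,Q$ be idempotents of an associative
algebra such that $PQP=\lambda P$ and $QPQ=\lambda Q$ with $\lambda\in\F_q$. Then
$g=(1-2P)(1-2Q)$ satisfies
\begin{equation}\label{eq:cubic}
(g-1)\bigl(g^2-(4\lambda-2)g+1\bigr)=0.
\end{equation}
The order of $g$ divides $p$ if $\lambda=1$, divides $2p$ if $\lambda=0$, and
divides $q\pm1$ otherwise. In the last case it divides $(q\pm1)/2$ if $\lambda$ is
a square in $\F_q$.
\end{lem}

\pf
We have $g+g^{-1}=2-4(P-Q)^2$, $(P-Q)^2P=(1-\lambda)P$ and
$(P-Q)^2Q=(1-\lambda)Q$. Since $g-1=-2P-2Q+4PQ$, we get \eqref{eq:cubic}. The
quadratic factor has roots $\xi^{\pm2}$, where $\xi+\xi^{-1}=2\sqrt\lambda$. The
assertions on the order follow.
\qed

\begin{lem}\label{lem:bi}
Let $a,b,c,d$ belong to a conjugation-invariant set of 3-transpositions, with
$ab=ba$ and $cd=dc$. Then $|abcd|\leq6$.
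\end{lem}

\pf
The group $\la a,b,c,d\ra$ is a quotient of a Coxeter group whose diagram is a
subgraph of the square with diagonals $\{a,b\}$ and $\{c,d\}$. A proper subgraph has
type $A_4$, $A_3A_1$, $A_2^2$, $A_2A_1^2$ or $A_1^4$, and its Coxeter element has
order $5,4,3,6$ or $2$. The full square gives the affine Weyl group
$\Lambda{:}\fs_4$, in which $(abcd)^2\in\Lambda$. The translations by roots generate
$\Lambda$, are mutually conjugate, and are products of two reflections. Hence the
image of $\Lambda$ has exponent at most $3$.
\qed

\begin{prop}\label{prop:fam}
The pairs in \textup{(A)--(D)} are admissible.
\end{prop}

\pf
(B) Two long root subgroups generate a 2-group of class at most two or
$\g{SL}_2(q)$; in the Tits group the latter is replaced by $\g{Sz}(2)$
(cf.~\cite{AS,T}). So the products have order at most $5$. The short root elements
become long under $\g{Sp}_{2n}(q)\cong\Omega_{2n+1}(q)$ or the graph automorphism of
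$\g F_4(q)$. Orthogonal transvections are symplectic transvections.

(C) In the classical groups $t=1-2P$, and Lemma \ref{lem:idem} applies to any two
conjugates. This is clear when $P$ has rank one. In the symplectic case, $PQP$ is
self-adjoint on a symplectic plane and hence is a scalar there. For $q=3$ the lemma
gives the result. For unitary or orthogonal reflections in vectors $v,w$ we have
\[
\lambda=\frac{(v,w)(w,v)}{(v,v)(w,w)},
\]
and $\lambda=0$ only if they commute. This settles $q=5$. In the orthogonal case
$\lambda$ is a square when $(v,v)=(w,w)$, which settles $q=9$.

For $\g F_4(3)$ we use the Albert algebra over $\F_3$ and its quadratic operators
$U_x$ (cf.~\cite{Mc}). Two conjugates of $t$ are $U_a,U_b$, where $a=1-2P$,
$b=1-2Q$ and $P,Q$ are primitive idempotents. We have $U_PQ=\lambda P$ and
$U_QP=\lambda Q$, where $\lambda$ is the trace pairing of $P$ and $Q$. By the
Shirshov--Cohn theorem, the subalgebra generated by $1,P,Q$ embeds in an associative
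algebra. There $(ab)^k=1$ for some $k\leq6$ by Lemma \ref{lem:idem}. The fundamental
formula gives $(U_aU_b)^kU_a=U_{(ab)^ka}=U_a$.

(A), (D) Transpositions, the transvections in (D), and orthogonal reflections over
$\F_3$ in vectors of a fixed norm are 3-transpositions. Apply Lemma \ref{lem:bi}.
\qed

\begin{prop}\label{prop:monster}
Every pair in Table 1 is involved in $(\M,\mathrm{2A})$ and is admissible.
\end{prop}

\pf
The class 2A of $\M$ consists of 6-transpositions, so the first assertion suffices.
The class fusions from
\[
2.\B,\quad 3.\g{Fi}_{24},\quad 2^{1+24}.\g{Co}_1,\quad \g{He},\quad\g{HN},\quad\fa_{12}
\]
to $\M$ prove it for the listed classes of these six groups (cf.~\cite{At,N}).
The classes 2A and 2B of $\g{Fi}_{22}$ and $\g{Fi}_{23}$ come from the
transpositions of $\g{Fi}_{24}$ and their commuting products. The class 2D of
$\g{Fi}_{22}{:}2<\B$ lies in the class 2A of $\B$. The type $2^6$ in $\fa_{12}$
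gives $(\g M_{12},\g{2A})$, and also the entries for $\fa_6$ and $\fa_{10}$ through
$\g{PGL}_2(9)<\fs_{10}<\fa_{12}$. The other sporadic entries come from involutions
of trace $\pm8$ on the Leech lattice, that is, from $(\g{Co}_1,\g{2A})$. So do the
entries for $\g L_2(11)<\g M_{11}$ and $\g{P\Gamma L}_3(4)<\g M_{24}$.

Let $d\in\B$ be in the class 2A, so that $C_\B(d)=2.{}^2\g E_6(2){:}2$. The other
elements of 2A in $C_\B(d)$ map onto the long root elements and the graph
involutions with centralizer $\g F_4(2)$. The latter induce the listed graph
involution on the Levi section $\g U_6(2)$.

An element of type $2A_1$ is a product of two commuting long root elements, so it has
a preimage $x$ which is a product of two elements of 2A. Such products lie in the
classes 1A, 2B, 2C, 3A and 4B of $\B$. Elements of 4B square to 2B, whereas
$x^2\in\la d\ra$. The centralizer of $x$ has order divisible by $2^{33}$, whereas
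that of an element of 2C has 2-part $2^{27}$. Thus $x$ is in 2B, which gives
$({}^2\g E_6(2),2A_1)$.

Finally, $c_2\in\g F_4(2)$ and $a_4\in\g{Sp}_8(2)<\Omega^-_{10}(2)$ have type $2A_1$
in ${}^2\g E_6(2)$. The field automorphism in $\g{Sp}_4(4){:}2<\g{Sp}_8(2)$ has type
$a_4$.
\qed

\section{Field automorphisms and odd characteristic}

\begin{nota}
Let $S=O^{p'}(\bG^F)$ be a simple group of Lie type over $\F_q$ of characteristic
$p$, where $\bG$ is an adjoint simple algebraic group and $F$ is a Steinberg
endomorphism. We regard $\g{Sp}_4(2)'$, $\g G_2(2)'$ and ${}^2\g G_2(3)'$ as
$\g L_2(9)$, $\g U_3(3)$ and $\g L_2(8)$.

By \cite[2.5.1, 4.9.1]{GLS}, an involution $t\in\aut\,S$ has one of two forms.
Either it is induced by an algebraic involution $\theta$ of $\bG$ commuting with
$F$, or it is $\bG^F$-conjugate to the restriction of a Steinberg endomorphism $F_0$
with $F_0^2=F$. We say that $t$ is of \emph{algebraic type} or of \emph{field
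type}, respectively.
\end{nota}

The prime divisors of $|\bG^F:S|$ divide $q^2-1$. The integers $x^2+x+1$ $(x\geq2)$
and $x^2-x+1$ $(x\geq3)$ have a prime divisor $r\geq7$ which does not divide
$x^4-1$. Thus the elements of such an order $r$ found below lie in $S$.

\begin{lem}\label{lem:weyl}
Let $\Sigma$ be an irreducible root system whose Weyl group $W$ has order divisible
by $3$, and let $\phi\in\aut\,\Sigma$. Some element of $W\phi$ has an eigenvalue of
order $3$ or $6$. If $\phi\notin W$ or $-1\in W$, the order can be taken to be $6$.
\end{lem}

\pf
If $\phi\in\pm W$, take $\pm w$ with $w\in W$ of order $3$. Otherwise
$\Sigma=D_{2n}$, $-1\in W$, and we may assume that $\phi$ is a diagram automorphism.
If $\phi$ has order $3$, take $-\phi$. If not, it fixes two adjacent simple roots
$\alpha,\beta$, and we take $-s_\alpha s_\beta\phi$.
\qed

\begin{lem}\label{lem:refl}
Let $q$ be odd and let $(S,t)$ be admissible, where $t$ is a reflection.\\
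\textup{(1)} If $S=\g P\Omega_n^\epsilon(q)$, $n\geq5$, or $S=\Omega_4^-(q)$, then
$q\in\{3,5,9\}$.\\
\textup{(2)} If $S=\g U_n(q)$, $n\geq3$, then $q\leq5$. If $S=\g L_n(q)$, $n\geq3$,
then $q=3$.
\end{lem}

\pf
For two reflections, the element $g$ of Lemma \ref{lem:idem} has eigenvalues
$\zeta,\zeta^{-1},1,\dots,1$ with $\zeta+\zeta^{-1}=4\lambda-2$. As $1$ is an
eigenvalue, its order is unchanged modulo scalars.

(1) Let $t$ be the reflection in $v$, and scale the form so that $(v,v)=1$. The
group $\Omega_n^\epsilon(q)$ is transitive on the vectors of norm $1$, and $v^\perp$
contains non-zero vectors of every norm. Hence every square $\lambda$ occurs with
$P\neq Q$. We obtain products of orders $p$ and $(q+1)/2$, so $p\leq5$ and
$q\leq11$.

(2) All reflections are conjugate under $S$, and every $\lambda\in\F_q$ occurs. Thus
$q+1\leq6$. In $\g L_n(5)$ we can take $PQ=0\neq QP$, and then $|g|=10$.
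\qed

\begin{lem}\label{lem:nine}
We have $m(S,t)\geq9$ if $S=\g{PSp}_4(9)$ and $t$ is a field automorphism, or if
$S=\Omega_5(3)$ and $t$ is $s=\g{diag}(1,-1,1,-1,1)$ in a split maximal torus.
\end{lem}

\pf
In both cases $t$ normalizes the two simple root subgroups and acts non-trivially on
each. Choose $u_1,u_2$ in them which are not fixed by $t$. Then $[t,u_1u_2]$ is
regular unipotent. It has one Jordan block of size $4$ or $5$, and so has order $9$.
\qed

\begin{prop}\label{prop:field}
Let $(S,t)$ be admissible with $t$ of field type. Then either $S=\g L_2(q_0^2)$ with
$q_0\in\{2,3,4,5,9\}$, or $t$ is a field automorphism of $\g L_3(4)$ or
$\g{Sp}_4(4)$. These pairs occur in Theorem \ref{thm:1}.
\end{prop}

\pf
Let $T$ be an $F_0$-stable maximal torus with cocharacter lattice $Y$. The group
\[
T_-=\{x\in T\mid F_0(x)=x^{-1}\}\cong Y/(F_0+1)Y
\]
lies in $\bG^F$ and is inverted by $t$. We may twist $T$ by any element of the Weyl
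group $W$.

Suppose that $F_0$ is of Suzuki or Ree type. Then $-1\in W$, so every maximal torus
of $\bG^{F_0}$ is isomorphic to some $T_-$. For $\bG=B_2$, $G_2$ and $F_4$ we obtain
cyclic groups of orders $q+\sqrt{2q}+1$ with $q\geq8$, $q+\sqrt{3q}+1$, and
$q^2+\sqrt{2q^3}+q+\sqrt{2q}+1$. These are odd and at least $7$, a contradiction.

Hence $q=q_0^2$, and $F_0$ acts on $Y$ as $q_0w\phi$, where $\phi$ is a diagram
automorphism and $w\in W$ is arbitrary.

If $\bG=A_1$, then $t$ is a reflection or a transvection of $\g O_4^-(q_0)$. For odd
$q_0$ apply Lemma \ref{lem:refl}. For even $q_0$, $t$ inverts an element of order
$q_0+1$, so $q_0\leq4$.

If $\bG=B_2$, an element $w$ of order $4$ gives a cyclic group $T_-$ of order
$q_0^2+1$. Its odd part is at least $13$ when $q_0\geq4$, and Lemma \ref{lem:nine}
excludes $q_0=3$.

In all other cases Lemma \ref{lem:weyl} applies, and some $|T_-|$ is divisible by
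$q_0^2\pm q_0+1$. An eigenvalue of order $6$ gives the plus sign. Thus $q_0=2$,
$\phi=1$ and $-1\notin W$. Unless $S=\g L_3(4)$, $t$ then acts as a field
automorphism on a Levi section $\g L_4(4)$. Realize this automorphism on
$\F_{64}\oplus\F_4$ by $(u,v)\mapsto(u^8,v^2)$. For $\zeta\in\F_{64}$ of order $9$,
it inverts the element $(u,v)\mapsto(\zeta u,\zeta^{-3}v)$ of $\g{SL}_4(4)$, a
contradiction.
\qed

\subsection{Involutions of algebraic type}

Let $p$ be odd and $t$ of algebraic type. In ${}^2\g G_2(q)$, $q\geq27$, all
involutions are conjugate and invert an element of order $13$ in a subgroup
$\g L_2(27)$, or of order $(q-1)/2>13$ in $\g L_2(q)$. So we may assume that $F$ is
a Frobenius map.

A torus of $\bG$ is \emph{$\theta$-split} if $\theta$ inverts it. By \cite{R}, the
maximal $\theta$-split tori $A$ are conjugate under $K=(\bG^\theta)^\circ$. The roots
of $A$ form a root system $\Sigma$, possibly non-reduced, with Weyl group
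$W_0=N_K(A)/C_K(A)$. The classes of $\theta$ and their irreducible systems $\Sigma$
are the same as in characteristic zero \cite{Sp}; see \cite[Chapter X]{He} for the
list.

\begin{lem}\label{lem:rank}
If $(S,t)$ is admissible, then $\Sigma$ has rank one, or $q=3$ and $\Sigma$ is $B_2$
or $BC_2$.
\end{lem}

\pf
By the Lang--Steinberg theorem for $K$, we can choose $A$ to be $F$-stable. Then $F$
acts on its cocharacter lattice $Y$ as $q\phi$ with $\phi\in\aut\,\Sigma$. Given
$w\in W_0$, choose $k\in K$ such that $k^{-1}F(k)$ represents $w$. The torus
$kAk^{-1}$ is $F$-stable and $\theta$-split. Hence $t$ inverts a subgroup of $\bG^F$
isomorphic to $Y/(qw\phi-1)Y$.

If $3$ divides $|W_0|$, Lemma \ref{lem:weyl} gives such a subgroup of order divisible
by $q^2\pm q+1$, a contradiction. Thus $\Sigma$ has rank one or is $B_2$ or $BC_2$.
In the latter cases $\phi\in W_0$, and we can take $w\phi$ of order $4$. The subgroup
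is then cyclic of order $q^2+1$. Its odd part lies in $S$, so $(q^2+1)/2\leq6$.
\qed

\begin{prop}\label{prop:odd}
If $p$ is odd, $S$ is not an alternating group and $(S,t)$ is admissible with $t$ of
algebraic type, then $(S,t)$ occurs in Theorem \ref{thm:1}.
\end{prop}

\pf
In type $D_4$, triality fixes none of the classes of $\theta$ allowed by Lemma
\ref{lem:rank}. So $S\neq{}^3\g D_4(q)$, and we may choose the natural module
according to $\theta$. In a classical group, two eigenspaces of different dimensions
are necessarily $F$-stable.

\paragraph{Case 1: $\Sigma$ has rank one.}
If $S=\g L_2(q)$, then $t\in\g{PGL}_2(q)$ and $t^S$ is a full conjugacy class of
$\g{PGL}_2(q)$. As $t$ inverts an element of order $q+1$ in that group, we have
$(q+1)/2\leq6$. So $q=7$ or $11$. The outer involutions invert elements of order
$q$, and hence $t\in S$. Note that $\g L_2(7)\cong\g L_3(2)$.

Otherwise $t$ is a reflection of an orthogonal, linear or unitary group, or
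$(\bG,K)$ has type $(C_n,C_1C_{n-1})$ with $n\geq3$ or $(F_4,B_4)$. In the last two
cases $t$ acts as a reflection on a Levi section $\g L_3(q)$; for $F_4$ take the one
generated by short root subgroups. Lemma \ref{lem:refl} now shows that $(S,t)$ is in
(C).

\paragraph{Case 2: $q=3$ and $\Sigma$ is $B_2$ or $BC_2$.}
There are the following possibilities.

(i) $S=\g P\Omega_n^\epsilon(3)$, $n\geq5$, and $t$ is $-1$ on a non-degenerate
plane and $1$ on its complement. If the plane is anisotropic, we are in (D). If it is
hyperbolic, then $t$ acts on a subgroup $\Omega_5(3)$ as the element $s$ of Lemma
\ref{lem:nine}, which is impossible.

(ii) $S=\g L_n(3)$ or $\g U_n(3)$, $n\geq5$, and $t$ has eigenspaces of dimensions
$2$ and $n-2$. The inclusions of $\g{SO}_5(3)$ in $\g{SL}_5(3)$ and $\g{SU}_5(3)$ show
that $(\Omega_5(3),s)$ is again involved.

(iii) $(\bG,K)$ has type $(C_n,C_2C_{n-2})$, $n\geq4$. For $n\geq5$, $t$ acts on a
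Levi section $\g L_n(3)$ as in (ii). For $n=4$, consider the decompositions
$U\perp\theta U$ of the natural module over $\overline{\F}_3$. Here $U$ is the graph
of an isometry between the two eigenspaces. So $K$ is transitive on these
decompositions, and one of them is $F$-stable. Thus $t$ interchanges the factors of a
section $\g{PSp}_4(3)^2$ or acts as a field automorphism on a section
$\g{PSp}_4(9)$. Either way $m(S,t)\geq9$.

(iv) $(\bG,K)$ has type $(D_5,A_4T_1)$ or $(E_6,D_5T_1)$. Here $\bG^\theta$ is
connected, so there is only one such class in $\bG^F$. In the first case it is
represented by $\sqrt{-1}\,s$ in an $F$-stable subgroup $\g{GL}_5$ of $\g{SO}_{10}$.
In the second it is represented by $\g{diag}(-1,-1,-1,-1,1,1)$ in a Levi subgroup
$\g{SL}_6(3)$ or $\g{SU}_6(3)$. Both are excluded by (ii).
\qed

\section{Characteristic two}\label{sec:4}

Let $q$ be even. By Proposition \ref{prop:field}, it remains to consider inner and
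graph involutions. Their classes are given in \cite{AS} and \cite[4.9.2]{GLS}.

In a classical group, let $t_k$ be a product of $k$ transvections which act on $k$
mutually orthogonal non-degenerate planes, or on $k$ independent planes in the linear
case. Every involution of $\g{SL}_n(q)$ or $\g{SU}_n(q)$ is conjugate to some $t_k$.
In symplectic and orthogonal groups, $t_k$ is called $b_k$ for odd $k$ and $c_k$ for
even $k$. Its class in the full isometry group depends only on $k$. The other
involutions of these groups are the $a_{2j}$. The class $a_{2j}$ is represented by
$t_j$ in the Levi subgroup $\g{GL}_r(q)$, where $r\geq2j$ is the Witt index. We treat
orthogonal groups of dimension less than $8$ as linear or unitary groups.

\begin{lem}\label{lem:tk}
If $(S,t_k)$ is admissible, then $k=1$ and $q\leq4$, or $k=2$ and $q=2$. In the
latter case $S$ is not $\g L_n(2)$ with $n\geq5$.
\end{lem}

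\pf
In an orthogonal group we may prescribe the types of three of the planes. The element
$t_k$ inverts an element of order $q+1$ on the first plane. If $k\geq2$, it also
inverts one of order $q-1$ on the second. No non-trivial power of these elements or
of their product is scalar. Hence $q\leq4$, and $q=2$ if $k\geq2$.

If $k\geq3$, then $t_k$ acts as $b_3$ on a subgroup $\Omega_6^+(2)\cong\fa_8$. This
is a permutation of type $2^3$, which inverts a 7-cycle. Finally, in $\g L_5(2)$ the
products of elementary matrices $x_{12}x_{34}$ and $x_{23}x_{45}$ are conjugate to
$t_2$. Their product is regular unipotent, of order $8$.
\qed

\begin{prop}\label{prop:inner}
If $t\in S$ and $(S,t)$ is admissible, then $(S,t)$ occurs in Theorem \ref{thm:1}.
\end{prop}

\pf
Suppose first that $q\geq8$. Let $U$ be a Sylow 2-subgroup and $X=t^S\cap U$. Let
$P_i$ be the parabolic subgroups which are minimal over $N_S(U)$. If
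$X\subset O_2(P_i)$ for all $i$, then $X=t^S\cap O_2(P_i)$ is normalized by every
$P_i$. The $P_i$ generate $S$, so $\la X\ra$ would be a normal 2-subgroup. Hence a
conjugate of $t$ induces an inner involution on a section $\g L_2(q^a)$, $\g U_3(q)$
or $\g{Sz}(q)$. It inverts an element of order $q-1\geq7$ there. Thus $q\leq4$.

\paragraph{Case 1: $S$ is classical.}
Lemma \ref{lem:tk} deals with $t_k$; note that $t_2\in\g L_4(2)\cong\fa_8$ has cycle
type $2^2$. For $a_{2j}$, the lemma applied to the Levi subgroup gives $j=1$ or
$(j,r,q)=(2,4,2)$. The element $a_2$ is a root element. The second possibility gives
$a_4$ in $\g{Sp}_8(2)$, $\Omega_{10}^-(2)$ or $\Omega_8^+(2)$. In the last group,
triality takes $a_4$ to $c_2$.

\paragraph{Case 2: $S=\g E_6(q)$, $\g E_7(q)$ or $\g E_8(q)$.}
Apart from root elements, the classes are represented by
$\prod_{i\in I}x_{\alpha_i}(1)$, where $I$ is one of $\{1,4\}$, $\{1,4,6\}$,
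$\{2,5,7\}$ and $\{2,3,5,7\}$ in Bourbaki's numbering. Each of these acts as $t_2$ on
a section $\g L_5(q)$ of a parabolic subgroup, contrary to Lemma \ref{lem:tk}.

\paragraph{Case 3: $S={}^2\g E_6(q)$ or $\g F_4(q)$.}
The classes $A_1,2A_1,3A_1$ of ${}^2\g E_6(q)$ are represented by $t_1,t_2,t_3$ in a
Levi subgroup of type $\g U_6(q)$. The four classes of $\g F_4(q)$ are represented by
$b_1,a_2,c_2,b_3$ in a Levi subgroup $\g{Sp}_6(q)$. Lemma \ref{lem:tk} leaves the
root elements and the two entries of Table 1.

\paragraph{Case 4: $S=\g G_2(4)$, ${}^3\g D_4(q)$ or ${}^2\g F_4(2)'$.}
There are two classes, one of which is in (B). The subgroups $\g L_2(4)^2$,
$\g L_2(q^3)$ and $\g L_2(25)$ contain involutions inverting elements of order $15$,
$q^3+1$ and $13$, respectively. So the second class is not admissible.
\qed

\medskip
The Tits group has no outer involutory automorphism \cite{At}.

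\begin{prop}\label{prop:graph}
If $t$ is a graph involution and $(S,t)$ is admissible, then $(S,t)$ occurs in
Theorem \ref{thm:1}.
\end{prop}

\pf
For $S=\Omega^\pm_{2n}(q)$, $n\geq4$, we have $t=b_k$ up to triality, and Lemma
\ref{lem:tk} applies.

For $\g L_n(q)$, $t$ is the inverse adjoint map of a symmetric bilinear form. For
$\g U_n(q)$, it is induced by an anti-unitary involution, whose fixed $\F_q$-space
carries a symmetric bilinear form. In either case, the class of $t$ in $\aut\,S$ is
determined by whether this form is alternating.

Suppose it is not alternating. In the linear case $t$ is the inverse transpose. It
inverts a symmetric matrix of order $7$, namely multiplication by a generator of
$\F_8^\times$ in a self-dual basis over $\F_2$. In the unitary case, $t$ acts as
$x\mapsto x^{q^3}$ on a three-dimensional summand $\F_{q^6}$. It therefore inverts a
cyclic subgroup of order $q^3+1$ of $\g{GU}_3(q)$. For $q\geq4$ we obtain an inverted
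element of $S$ of odd order at least $(q^2-q+1)/(3,q+1)\geq13$. For $q=2$ we have
$n\geq4$. Correcting the determinant on a fourth coordinate gives an inverted element
of order $9$ in $S$.

Thus the form is alternating and $n=2l$. If $l=2$, then $t$ is a transvection of
$\g O_6^\pm(q)$ and inverts an element of order $q+1$, so $q\leq4$. If $l\geq3$, then
$t$ interchanges the factors of a section $\g L_l(q)^2$ or $\g U_l(q)^2$. These
factors have elements of order at least $7$, except for $\g U_3(2)$. So
$S=\g U_6(2)$ and $C_S(t)=\g{Sp}_6(2)$.

The groups $\g E_6(q)$ and ${}^2\g E_6(q)$ have two classes of graph involutions.
They are represented by $\gamma$, with $C_S(\gamma)=\g F_4(q)$, and by
$\gamma x_{\alpha_4}(1)$. These induce the alternating and the non-alternating
involution on the Levi section $\g L_6(q)$ or $\g U_6(q)$. Only
$({}^2\g E_6(2),\gamma)$ remains.
\qed

\section{Classification}

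\begin{lem}\label{lem:alt}
Every admissible pair $(\fa_n,t)$ occurs in Theorem \ref{thm:1}.
\end{lem}

\pf
The involutions of $\aut\,\fa_6$ outside $\fs_6$ form the class in Table 1. Let
$t\in\fs_n$ have type $2^k$ with $k\geq3$. If $n>2k$, then $t$ inverts a 7-cycle. If
$n=2k\geq14$, it interchanges the factors of a subgroup $\fa_7^2$. So $n=2k\leq12$.
For $n=6$ an automorphism takes $t$ to a transposition. For $n=8$ it is a
transvection of $\g L_4(2)$. The cases $n=10,12$ are in Table 1.
\qed

\begin{lem}\label{lem:spor}
Every admissible pair with $S$ sporadic occurs in Table 1.
\end{lem}

\pf
We use \cite{At} throughout. Suppose that a coset of $S$ in $\aut\,S$ contains exactly
one class of involutions which is not in Table 1. By Proposition \ref{prop:monster},
it is enough to find an involution of this coset which inverts an element of odd order
at least $7$. Table 2 gives a subgroup containing one.
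\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c}
\begin{array}{|c|c||c|c|}
\hline
\text{inner coset of}&\text{subgroup}&\text{outer coset of}&\text{subgroup}\\ \hline
\g{HS},\g{Co}_2,\g{Co}_3,\g{HN}&\fs_7&\g M_{12},\g M_{22},\g{HS}&11{:}10\\
\g{Fi}_{22},\g{Fi}_{23},\g{Fi}_{24}',\M&\fs_7&\g J_2&\g U_3(3){:}2\\
\g J_1,\g J_2,\g{O'N}&7{:}6&\g{McL}&\g U_3(5){:}2\\
\g M_{24}&11{:}10&\g{He}&7{:}6\times\g L_3(2)\\
\g{Suz}&13{:}6&\g{HN}&\fs_{12}\\
\g J_3,\g{He}&17{:}8&\g{Fi}_{24}'&\fs_7\\
\g{Th}&19{:}18&\g J_3&19{:}18\\
\g{Ly}&37{:}18&\g{O'N}&31{:}30\\ \hline
\end{array}\\
\mbox{Table 2: Subgroups containing non-admissible involutions}
\end{array}
\]
Six cosets remain, each with two classes to be excluded.

(1) $\g J_4$. Both involution centralizers have order divisible by $11$ but not by
$11^2$. Distinct Sylow 11-subgroups $11^{1+2}$ intersect trivially. So every
involution normalizes one without centralizing it, and inverts an element of order
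$11$.

(2) $\g{Ru}$. In $2^2\times\g{Sz}(8)$, take involutions $z$ and $x$ in the two
factors. Then $x$ is in 2A and $zx$ is in 2B. Both invert an element of order $7$.

(3) The outer coset of $\g{Suz}$. The centralizers in $\g{Suz}$ of 2C and 2D are
$\g J_2{:}2$ and $\g M_{12}{:}2$. The outer involutions of the subgroups
$\g G_2(4){:}2$ and $\g U_5(2){:}2$ are not admissible, by Propositions
\ref{prop:field} and \ref{prop:graph}. They centralize $\g G_2(2)$ and $\fs_6$, so
they lie in 2C and 2D, respectively.

(4) $\g{Co}_1$. The class 2C contains the non-admissible involutions of $\g M_{24}$.
The class 2C of (3) lifts to $3.\g{Suz}{:}2<\g{Co}_1$. The lifts are non-admissible
and centralize an element of order $7$, so they lie in 2B.

(5) $\B$. The non-admissible involutions of $\g{Fi}_{23}$ lift to involutions of
$2.\B$, so they lie in 2D. An involution of $(2^2\times\g F_4(2)){:}2$ which is outer
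on $\g F_4(2)$ is non-admissible by Proposition \ref{prop:field}. It centralizes an
element of order $13$, so it lies in 2C.

(6) The outer coset of $\g{Fi}_{22}$. Let $z$ be in 2D, and let $a,b$ be distinct
commuting transpositions in $C_S(z)=\Omega_8^+(2){:}\fs_3$. Both $za$ and $zab$ induce
a non-alternating graph involution on $C_S(b)/\la b\ra\cong\g U_6(2)$, so they are
non-admissible. The character of degree $78$ restricts to $C_S(z)$ as $28+50$, and
$z$ has opposite signs on the two summands. Their values are $(-14,-20)$ at $a$ and
$(4,10)$ at $ab$. Thus $za$ and $zab$ have the opposite traces $\mp6$ and $\pm6$, and
they represent the two classes 2E and 2F.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:1}:}\quad
The listed pairs are admissible by Propositions \ref{prop:fam} and
\ref{prop:monster}. There are no others, by the classification of finite simple
groups, Propositions \ref{prop:field}, \ref{prop:odd}, \ref{prop:inner},
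\ref{prop:graph}, and Lemmas \ref{lem:alt} and \ref{lem:spor}.

Let $G$ be almost simple with socle $S$ and generated by a class $D=t^G$ of
6-transpositions. Then $(S,t)$ is admissible. If $G/S$ is a 2-group, it is cyclic,
since it is generated by one class. In that case $G=S\la t\ra$. Otherwise the normal
closure of the image of $t$ in $\g{Out}\,S$ is not a 2-group. Linear and unitary
reflections map into the cyclic normal subgroup of diagonal automorphisms. For the
other outer involutions in the list, $\g{Out}\,S$ is a 2-group unless $S$ is
$\g L_3(4)$, $\g U_6(2)$, ${}^2\g E_6(2)$ or $\g P\Omega_8^+(q)$.

In the first three cases $G/S\cong\fs_3$. These groups occur, because
$\g{P\Gamma L}_3(4)<\g M_{24}$, $\g U_6(2){:}\fs_3<\g{Co}_1$ and
$2^2.{}^2\g E_6(2){:}\fs_3<\M$, with $t$ coming from the class 2A in each case.

In the last case $t$ is a reflection or a transvection, $q\in\{2,3,4,5,9\}$, and
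$G/S$ is $\fs_3$ or, for odd $q$, $\fs_4$. The group $\bG$ is a group with triality:
two conjugates of $t$ inducing distinct transpositions of the Dynkin diagram have
product of order $3$ \cite{Li}. If $G/S\cong\fs_3$, the elements of $D$ inducing a
given transposition form one $S$-class, so $D$ is a class of 6-transpositions. If
$G/S\cong\fs_4$, these elements are all the reflections of the natural module. Then
every $\lambda\in\F_q$ occurs in Lemma \ref{lem:idem}, with $\lambda=0$ only for
commuting pairs. The largest order of a product is therefore $q+1$. This gives
exactly the groups \eqref{eq:ext}.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:2}:}\quad
The listed groups occur in dihedral groups and in the groups $S\la t\ra$.
Conversely, let $(G,D)$ be a finite 6-transposition group and $S^n$ a non-abelian
chief factor. Some $d\in D$ acts non-trivially on it. If $d$ normalizes every simple
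factor, it induces an admissible involution on one of them. If not, all elements of
$S$ have order at most $6$ by Lemma \ref{lem:basic}(3), so every inner involution is
admissible. In both cases $S$ occurs in Theorem \ref{thm:1}.

Suppose that $G$ has a composition factor of prime order $r\geq7$, and choose $G$ of
least order. Quotients of $G$ are 6-transposition groups. Hence a minimal normal
subgroup $N$ is an elementary abelian $r$-group, and all composition factors of $G/N$
are in the list. No $d\in D$ inverts a non-trivial element of $N$, so $N$ is central
of order $r$. The Schur multipliers of the listed groups have no prime divisor greater
than $5$ (cf.~\cite[Section 6.1]{GLS}). Thus $H^1(X,\F_r)=H^2(X,\F_r)=0$ for every
composition factor $X$ of $G/N$. By induction with the Hochschild--Serre sequence, the
same holds for $G/N$. Therefore $G\cong N\times G/N$, which is not generated by
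involutions. This contradiction proves the first assertion.

Proposition \ref{prop:voa} gives the assertion on $G_E$. Every element of the class
2A of $\M$ is $\tau_e$ for an Ising vector $e$ of the moonshine VOA \cite{Mi}. By
Proposition \ref{prop:monster}, each of the 19 sporadic groups in Table 1 is therefore
a composition factor of some $G_E$. The seven others are $\g{Th}$ and the six groups
not involved in $\M$.
\qed

\small
\begin{thebibliography}{BBHR}

\bibitem[A]{A} M. Aschbacher, On finite groups generated by odd transpositions I,
\emph{Math. Z.} \textbf{127} (1972), 45--56.

\bibitem[AS]{AS} M. Aschbacher and G. M. Seitz, Involutions in Chevalley groups over
fields of even order, \emph{Nagoya Math. J.} \textbf{63} (1976), 1--91.

\bibitem[At]{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A.
Wilson, \emph{Atlas of Finite Groups}, Oxford Univ. Press, 1985.

\bibitem[BBHR]{BBHR} C. Bates, D. Bundy, S. Hart and P. Rowley, Commuting involution
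graphs for sporadic simple groups, \emph{J. Algebra} \textbf{316} (2007), 849--868.

\bibitem[DJJR]{DJJR} C. Dong, Z. Jiang, N. Jing and L. Ren, Uniqueness of the
moonshine vertex operator algebra, arXiv:2612.27814.

\bibitem[F]{F} B. Fischer, Finite groups generated by 3-transpositions I,
\emph{Invent. Math.} \textbf{13} (1971), 232--246.

\bibitem[FMS]{FMS} C. Franchi, M. Mainardis and S. Shpectorov, 2-generated axial
algebras of Monster type, arXiv:2101.10315.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of
the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[GS]{GS} I. Gorshkov and S. Shpectorov, Axial algebras: questions and
conjectures, arXiv:2606.30048.

\bibitem[Ha]{Ha} J. I. Hall, Graphs, geometry, 3-transpositions, and symplectic
$\F_2$-transvection groups, \emph{Proc. London Math. Soc.} \textbf{58} (1989),
89--111.

\bibitem[He]{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric
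Spaces}, Academic Press, 1978.

\bibitem[JLY]{JLY} C. Jiang, C. H. Lam and H. Yamauchi, The classification of vertex
operator algebras of OZ-type generated by Ising vectors of $\sigma$-type, arXiv
preprint, 2023.

\bibitem[Li]{Li} M. W. Liebeck, The classification of finite simple Moufang loops,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{102} (1987), 33--47.

\bibitem[Mc]{Mc} K. McCrimmon, \emph{A Taste of Jordan Algebras}, Springer, 2004.

\bibitem[Mi]{Mi} M. Miyamoto, Griess algebras and conformal vectors in vertex operator
algebras, \emph{J. Algebra} \textbf{179} (1996), 523--548.

\bibitem[N]{N} S. P. Norton, Anatomy of the Monster I, in \emph{The Atlas of Finite
Groups: Ten Years On}, Cambridge Univ. Press, 1998, 198--214.

\bibitem[R]{R} R. W. Richardson, Orbits, invariants, and representations associated to
involutions of reductive groups, \emph{Invent. Math.} \textbf{66} (1982), 287--312.

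\bibitem[Sa]{Sa} S. Sakuma, 6-transposition property of $\tau$-involutions of vertex
operator algebras, \emph{Int. Math. Res. Not.} (2007), rnm030.

\bibitem[Sp]{Sp} T. A. Springer, The classification of involutions of simple algebraic
groups, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA} \textbf{34} (1987), 655--670.

\bibitem[T]{T} F. G. Timmesfeld, Groups generated by root-involutions I,
\emph{J. Algebra} \textbf{33} (1975), 75--134.

\end{thebibliography}
\end{document}
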